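\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tn}{\theta_{\mathrm{null}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\title{\textbf{On the irreducibility of the rank strata of the theta null divisor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the principally polarized abelian varieties of dimension
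$g$ having a vanishing theta null with degenerate Hessian form an
irreducible variety, for every $g\geq 3$. This was known up to
dimension five. We also prove that the locus where the Hessian has
corank at least $c$ is irreducible when $g\geq 12(c+2)^2$. The proofs
combine an intersection theorem for subvarieties of small codimension
in $\A_g$ with a degeneration of the theta function along the root
lattice $A_n$.
\end{abstract}

\section{Introduction}\label{section:intro}

The theta divisor of a general complex principally polarized abelian
variety (ppav) is smooth \cite{AM}. Prescribing a singularity therefore
defines a proper subvariety of the moduli space $\A_g$, and the first
problem about such a subvariety is to find its \emph{irreducible
components}. In codimension one this problem is solved. For $g\geq 4$,
Debarre \cite{Debarre} proved that the ppavs with a singular theta
divisor form exactly two irreducible divisors. One of them is the locus
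$\tn$ where an even theta constant vanishes, whose irreducibility goes
back to Freitag \cite[p.~88]{Freitag}.

Here we consider the more degenerate singularities that occur along
$\tn$. The vanishing of an even theta constant produces a singular
point of order two on the theta divisor. Grushevsky and Salvati Manni
\cite{GS08} defined $\tn^h$ to be the locus where the Hessian of the
theta function has rank at most $h$ at some point of this kind, so that
\begin{equation}
\tn=\tn^g\supseteq\tn^{g-1}\supseteq\tn^{g-2}\supseteq\cdots\,.
\end{equation}
The first inclusion is strict \cite{Debarre,GS07}, and the class of the
codimension two cycle $\tn^{g-1}$ was computed for all $g$ by Farkas,
Grushevsky, Salvati Manni and Verra \cite{FGSV}.

What is known about the components of these strata comes from curves.
In genus three, $\tn^2$ is the locus of products. In genus four,
$\tn^3$ is the intersection of $\tn$ with the Jacobian locus
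\cite{GS08}, and it is irreducible by \cite{Teixidor}. In genus five,
the irreducibility of $\tn^4$ was obtained in \cite{FGSV} through the
Prym map, and Agostini and Chua \cite{AC} identified a component of
$\tn^3$ made of Jacobians. For $g\geq 6$ the Prym map is no longer
dominant, and to our knowledge the number of components was unknown
even for $\tn^{g-1}$. Our first result settles this case.

\begin{theorem}\label{thm:one}
The locus $\tn^{g-1}\subseteq\A_g$ is irreducible for every $g\geq 3$.
\end{theorem}

Our second result treats every corank, when the dimension is large.

\begin{theorem}\label{thm:two}
Let $c\geq 1$ and $g\geq 12(c+2)^2$. Then $\tn^{g-c}$ is irreducible,
of codimension $1+\binom{c+1}{2}$ in $\A_g$.
\end{theorem}

For $g\geq 6$ we prove both theorems on the cover $\A_g^+$ of $\A_g$
that records the even characteristic, and Theorem~\ref{thm:two} holds on
every level cover of $\A_g^+$ as well. On $\A_g^+$ a bound quadratic in
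$c$ is necessary: Example~\ref{ex:reducible} shows that the stratum is
reducible for $3c\leq g\leq\binom{c+1}{2}+2$ and $c\geq 4$. We do not
determine the exact threshold when $c\geq 2$.

The proofs have two parts. First we show that a subvariety of small
codimension $\delta$ in $\A_g$ contains a product $A'\times A''$, where
$\dim A'$ is about $\sqrt{2\delta}$ and $A''$ can be prescribed
arbitrarily. This uses stable cohomology, as Freitag did for divisors.
It also uses a transversality condition in the spirit of Colombo and
Pirola \cite{CP}, which we deduce from the Ax--Schanuel theorem; see
\cite{GMST} for an earlier use of that theorem in the study of
subvarieties of $\A_g$. Then we let $A''$ degenerate completely, so
that every component is forced to reach one fixed part of the boundary.
Estimating the codimension of a locus from its boundary is a method of
Mumford \cite{Mumford83}, applied to the rank strata with rank one
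degenerations in \cite{GS07,AC}. In our degeneration a large block of
the Hessian becomes the weighted Laplacian of a complete graph, and the
estimates reduce to linear algebra.

\section{Preliminaries}\label{section:prelim}

Let $\HH_g$ be the Siegel upper half space. For a symmetric matrix $B$
we write $B[\nu]=\nu^tB\nu$. We set $D=(2\pi i)^{-1}\partial/\partial z$,
a column vector of derivations, and
\begin{equation}
\theta(z,\tau)=\sum_{\nu\in\ZZ^g}e^{\pi i\tau[\nu]+2\pi i\nu^tz},\qquad
\theta(\tau)=\theta(0,\tau),\qquad
H(\tau)=(DD^t\theta)(0,\tau)\,.
\end{equation}
By the heat equation, $d\theta$ vanishes at $\tau$ if and only if the
Hessian $H(\tau)$ does. Let $\Gamma_g^+\subseteq\Sp(2g,\ZZ)$ be the
stabilizer of the zero characteristic, and let
$\A_g^+=\HH_g/\Gamma_g^+$. For $\gamma\in\Gamma_g^+$, the transformation
law of the theta function gives
\begin{equation}\label{eq:transf}
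\theta\circ\gamma=u\,\theta,\qquad H\circ\gamma=u\,J(H+\theta S)J^t,
\end{equation}
where $u,J,S$ are holomorphic in $\tau$, the function $u$ has no zeros,
the matrix $J$ is invertible and $S$ is symmetric. Hence the set
\begin{equation}
\Sigma^c=\{\tau\in\HH_g\mid\theta(\tau)=0,\ \rk H(\tau)\leq g-c\}
\end{equation}
is invariant under $\Gamma_g^+$. All even characteristics are conjugate
under $\Sp(2g,\ZZ)$, so the image of $\Sigma^c$ in $\A_g$ is
$\tn^{g-c}$. As a symmetric degeneracy locus inside a divisor,
$\Sigma^c$ has everywhere codimension at most
\begin{equation}
e(c):=1+\binom{c+1}{2}\,.
\end{equation}
It is nonempty for $c\leq g-2$, because a product of two odd theta
functions has a Hessian of rank at most two at the origin.

Now let $\Gamma\subseteq\Gamma_g^+$ be a neat subgroup of finite index.
Put $X=\HH_g/\Gamma$, and let $\overline X$ be a smooth projective
toroidal compactification with normal crossing boundary. The boundary
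of the Satake compactification has codimension $g$. So, by the theorems
of Remmert--Stein and Chow, an irreducible closed analytic subset of $X$
of codimension less than $g$ is algebraic.

Let $R_g$ be the algebra of $\Sp(2g,\mathbb R)$-invariant differential
forms on $\HH_g$. It is generated by the Chern forms
$\lambda_1,\dots,\lambda_g$ of the Hodge bundle. We will use the
following known results.

\begin{enumerate}
\item[(F1)] The algebra $R_g$ satisfies Poincar\'e duality, and the
annihilator of $\lambda_g$ is the ideal $(\lambda_g)$. Restriction to
$\HH_{g-1}\times\{\mathrm{pt}\}$ identifies $R_g/(\lambda_g)$ with
$R_{g-1}$ \cite{vdG}.

\item[(F2)] The canonical extension of the Hodge bundle gives an
injective ring homomorphism $R_g\to H^*(\overline X,\CC)$. For a
subvariety $Z\subseteq X$ and $\eta\in R_g$, the integral $\int_Z\eta$
converges and equals $[\overline Z]\cdot\eta$; see \cite{Mumford77} and
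\cite[\S5]{Kollar}.

\item[(F3)] If $\beta\in H^*(\overline X,\CC)$ restricts to zero on $X$,
then $\beta\lambda_g=0$. Indeed, $\beta$ is a Gysin image from the
normalized boundary \cite[8.2.8]{Deligne}, and $\lambda_g$ vanishes on
the boundary \cite{CMOP}.

\item[(F4)] The map from the polynomial ring
$\CC[\lambda_1,\lambda_3,\lambda_5,\dots]$ to $H^*(X,\CC)$ is bijective
in degrees less than $g-1$ \cite{Borel,Tshishiku}.

\item[(F5)] (Ax--Schanuel \cite[Theorem 1.1]{MPT}) Let $Z\subseteq X$ be
an irreducible subvariety with preimage $\widetilde Z\subseteq\HH_g$,
and let $L$ be an affine subspace of the space of symmetric matrices. If
a component of $L\cap\widetilde Z$ has dimension larger than
$\dim L-\codim Z$, then its image lies in a proper weakly special
subvariety of $X$.

\item[(F6)] A proper totally geodesic submanifold of $\HH_g$ has real
codimension at least $2g-2$ \cite{BOR}. In particular, each of the
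countably many proper special subvarieties of $X$ has codimension at
least $g-1$. Since $\Sp(2g)$ is almost simple, a proper weakly special
subvariety of positive dimension lies in one of them.
\end{enumerate}

\section{Subvarieties of small codimension and products}

In this section we prove the intersection theorem that will carry all
components to the boundary.

\begin{proposition}\label{prop:meet}
Let $Z\subseteq X$ be an irreducible closed subvariety of codimension
$\delta$, with preimage $\widetilde Z\subseteq\HH_g$. Suppose that
\begin{equation}
2\delta<g-1,\qquad\delta\leq\binom{m+1}{2},\qquad 1\leq m\leq g-2\,.
\end{equation}
Then $[Z]\neq 0$ in $H^{2\delta}(X,\CC)$. Moreover, there is a compact
set $C\subseteq\HH_{m+1}$ such that, for every $\tau''\in\HH_{g-m-1}$, we
have $\diag(\sigma,\tau'')\in\widetilde Z$ for some $\sigma\in C$.
\end{proposition}

\begin{proof}
By (F4), the class $[Z]$ is represented by a form $\omega\in R_g$ of
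type $(\delta,\delta)$. We first claim that
\begin{equation}\label{eq:dual}
\int_Z\eta=\int_X\omega\wedge\eta
\qquad\text{for all $\eta\in R_g$ of degree $2\dim Z$}\,.
\end{equation}
By Poincar\'e duality in $R_g$, this holds with some $\omega'\in R_g$ in
place of $\omega$. By (F2) and (F3), applied to
$\beta=[\overline Z]-\omega$, it holds for $\omega$ whenever
$\eta\in(\lambda_g)$. Hence $(\omega-\omega')\lambda_g=0$, so that
$\omega-\omega'\in(\lambda_g)$. As $\delta<g$, we get $\omega=\omega'$.

Let $U$ be the space of symmetric matrices supported in the upper left
$m\times m$ block. Choose a smooth point $\tau\in\widetilde Z$ near which
the linear projection $\widetilde Z\to\Sym^2\CC^g/U$ has constant rank.
Since $\delta<g-1$, by (F6) we can also assume that the image of $\tau$
lies in no proper special subvariety. The fiber of the projection
through $\tau$ is smooth, with tangent space $T_\tau\widetilde Z\cap U$.
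If its dimension were larger than $\dim U-\delta\geq 0$, then (F5) would
put the image of $\tau$ in a proper weakly special subvariety of
positive dimension, against (F6). Therefore $U$ contains a complement
$W$ of $T_\tau\widetilde Z$.

Pull back a positive volume form on $T_\tau\HH_g/W$ to a form $\eta_0$
on $T_\tau\HH_g$. The average of $\eta_0$ over the compact stabilizer of
$\tau$ extends to an invariant form $\eta\in R_g$. This form is
nonnegative on $\widetilde Z$ and positive at $\tau$, so
\eqref{eq:dual} gives $\omega\wedge\eta\neq 0$. Since $\omega$ is
invariant, we have $\omega\wedge\eta=\omega\wedge\eta_0$ at $\tau$, and
thus $\omega|_W\neq 0$. The group $\Sp(2g,\mathbb R)$ acts on tangent
vectors by congruence of matrices, and the stabilizer of $i\cdot 1_g$ is
the unitary group. So some element sends $\tau$ to $i\cdot 1_g$ and $U$
to $U$. It follows that the image of $\omega$ in $R_m$ is not zero.

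Let $X'=\HH_{m+1}/(\Gamma\cap\Sp(2m+2,\ZZ))$. By (F1), we have
$\omega\lambda_{m+1}\neq 0$ in $R_{m+1}$. By (F2) and (F3) for $X'$, the
class of $\omega$ in $H^{2\delta}(X',\CC)$ is then nonzero. This class is
the pullback of $[Z]$ under each of the maps
\begin{equation}
X'\longrightarrow X,\qquad\sigma\longmapsto\diag(\sigma,\tau'')\,.
\end{equation}
Fix a singular cycle in $X'$ on which it does not vanish. Since $[Z]$
restricts to zero on $X\setminus Z$, the image of this cycle meets $Z$
for every $\tau''$. Any compact set $C$ whose image in $X'$ contains the
support of the cycle has the required property.
\end{proof}

\section{Degeneration along the root lattice}

\subsection{Expansion of the Hessian}\label{section:expansion}

Write $g=j+n$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and
put $e_0=0$. We regard $0,1,\dots,n$ as the vertices of a complete graph.
The positive definite form
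\begin{equation}
P[\nu]=\tfrac12\left(\nu_1^2+\dots+\nu_n^2+(\nu_1+\dots+\nu_n)^2\right)
\end{equation}
is integral on $\ZZ^n$, and it takes the value $1$ exactly at the
\emph{roots} $\nu_{la}=e_l-e_a$, for $l\neq a$. We consider the period
matrices
\begin{equation}\label{eq:chart}
\tau=\begin{pmatrix}\sigma&b\\ b^t&\tau_0+\rho P\end{pmatrix},\qquad
\eps=e^{\pi i\rho},\qquad t_{al}=t_{la}=e^{\pi i\tau_0[\nu_{la}]}\,.
\end{equation}
Here $\sigma\in\HH_j$, the matrix $b$ has columns $b_1,\dots,b_n\in\CC^j$,
the matrix $\tau_0$ is symmetric, and $\operatorname{Im}\rho$ is large.
We set $b_0=0$ and $b_{la}=b_l-b_a$.

The matrices $\nu_{la}\nu_{la}^t$, for $a<l$, form a basis of the lattice
of integral symmetric matrices. Hence
$t^{[\nu]}:=e^{\pi i\tau_0[\nu]}$ is a Laurent monomial in the $t_{al}$,
and $(\sigma,b,t,\eps)$ determines $\tau$ up to a translation belonging
to $\Gamma_g^+$. With $\vartheta=\theta(\cdot,\sigma)$ and $z=(z',z'')$,
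we have
\begin{equation}\label{eq:series}
\theta(z,\tau)=\sum_{\nu\in\ZZ^n}\eps^{P[\nu]}\,t^{[\nu]}\,
e^{2\pi i\nu^tz''}\,\vartheta(z'+b\nu)\,.
\end{equation}
This is holomorphic in $(\sigma,b,t,\eps)$ on a neighborhood $\Omega$ of
\begin{equation}
\Omega_0=\HH_j\times\CC^{jn}\times(\CC^*)^{\binom{n+1}{2}}\times\{0\}\,,
\end{equation}
and away from $\Omega_0$ the local determinations of $\tau$ are
submersions to $\HH_g$. Since $\vartheta$ is even, \eqref{eq:series}
gives $\theta(\tau)=\vartheta(0)+O(\eps)$ and
\begin{equation}\label{eq:hessian}
H=\begin{pmatrix}Q+O(\eps)&2\eps N+O(\eps^2)\\
2\eps N^t+O(\eps^2)&2\eps M+O(\eps^2)\end{pmatrix},
\end{equation}
where $Q=H(\sigma)$ and
\begin{equation}
N=\sum_{a<l}t_{al}\,(D\vartheta)(b_{la})\,\nu_{la}^t,\qquad
M=\sum_{a<l}t_{al}\,\vartheta(b_{la})\,\nu_{la}\nu_{la}^t\,.
\end{equation}
Thus $M$ is the reduced Laplacian of the complete graph with weights
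$t_{al}\vartheta(b_{la})$.

For $v\in\CC^j$, put $\zeta_v=v^tD\vartheta/\vartheta$. Let
$\mathcal D\subseteq\CC^j$ be the set of points $\beta$ such that either
$\vartheta(\beta)=0$, or the theta divisor of $\sigma$ shares a component
with its translate by $\beta$. It is a proper analytic subset, and
$\mathcal D=-\mathcal D$.

\begin{lemma}\label{lemma:poles}
Let $v_1,\dots,v_k\in\CC^j$ be nonzero, with $k\geq 1$. If the pairwise
differences of $\beta_1,\dots,\beta_k\in\CC^j$ lie outside $\mathcal D$,
then the function $z\mapsto\sum_l\zeta_{v_l}(\beta_l-z)$ is not constant.
\end{lemma}

\begin{proof}
The function $\zeta_v$ is periodic under $\ZZ^j$, and it changes by $-v_i$
under translation by the $i$-th column of $\sigma$. If it is entire, then
its derivatives are bounded, so it is affine. By periodicity it is then
constant, and $v=0$. Hence each summand has a pole. The polar divisors
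have no common components, so these poles do not cancel.
\end{proof}

\subsection{Transversality of the Hessian}

For a symmetric $g\times g$ matrix $A$ and $\alpha\in\CC$, consider the
function $\varphi_{A,\alpha}=\tr(AH)+\alpha\theta$ on $\HH_g$. Define
$\mathcal N_m$ as the set of points $\tau$ with $\theta(\tau)=0$ for which
there is a pair $(A,\alpha)\neq(0,0)$ such that
\begin{equation}\label{eq:Nm}
\rk A\leq m,\qquad H(\tau)A=0,\qquad(d\varphi_{A,\alpha})_\tau=0\,.
\end{equation}
The pair $(A,\alpha)$ matters only up to scale, so $\mathcal N_m$ is a
closed analytic set by the proper mapping theorem. It is invariant under
$\Gamma_g^+$. Indeed, if $\theta(\tau)=0$ and $H(\gamma\tau)A=0$, then
\eqref{eq:transf} shows that $A'=J^tAJ$ satisfies $H(\tau)A'=0$, and that
$\gamma^*d\varphi_{A,\alpha}=u\,d\varphi_{A',\alpha+\tr(A'S)}$ at $\tau$.

\begin{proposition}\label{prop:transversal}
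If $m\geq 1$ and $g\geq 6(m+1)^2$, then $\mathcal N_m$ has codimension
larger than $\binom{m+1}{2}$.
\end{proposition}

For the rest of this section we put $d=\binom{m+1}{2}$ and $j=m+1$. We
begin by computing the limit of the equations \eqref{eq:Nm}. Let
$D_{la}$ be the column vector of length $g$ formed by the $j$ derivations
$D$ on $\CC^j$, followed by the $n$ entries of $\nu_{la}$. Set
\begin{equation}
h_{la}=(D_{la}\vartheta)(b_{la})\in\CC^g,\qquad
f_{la}=\big((D_{la}^tAD_{la}+\alpha)\vartheta\big)(b_{la})\,.
\end{equation}
Then $h_{al}=-h_{la}$ and $f_{al}=f_{la}$. By \eqref{eq:series}, we have
$\partial\varphi_{A,\alpha}/\partial t_{al}=2\eps f_{la}+O(\eps^2)$, and
the row of $H$ with index $j+l$ is
$2\eps\sum_{a\neq l}t_{al}h_{la}^t+O(\eps^2)$. After division by $2\eps$,
we obtain the following equations at $\eps=0$:
\begin{align}
f_{la}&=0&&\text{for all }a\neq l,\label{eq:edge}\\
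\sum_{a\neq l}t_{al}\,Ah_{la}&=0&&\text{for all }l.\label{eq:vertex}
\end{align}
The equation \eqref{eq:vertex} for $l=0$ follows from the others by
summation.

The same vectors $Ah_{la}$ govern both \eqref{eq:vertex} and the
linearization of \eqref{eq:edge}. This is the duality between stresses
and infinitesimal motions familiar from the rigidity of frameworks, as
used for instance in \cite{CGT}. It allows us to count each vertex twice
in the next lemma.

\begin{lemma}\label{lemma:count}
Suppose that $g\geq 6(m+1)^2$, and fix any $\sigma\in\HH_j$. The set of
$(b,t)$ for which \eqref{eq:edge} and \eqref{eq:vertex} have a solution
$(A,\alpha)\neq(0,0)$ with $\rk A\leq m$ has codimension larger than $d$.
\end{lemma}

\begin{proof}
Call a set of pairs $(b,t)$ \emph{thin} if it is contained in a countable
union of locally closed submanifolds of codimension larger than $d$. We
remove three thin sets, and then show that what is left is thin. There
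are finitely many choices for the sets of vertices that appear below, so
we may treat them as fixed in each dimension count.

\emph{Step 1.} Call a vertex $l$ \emph{regular} if
$b_{la}\notin\mathcal D$ for all $a\neq l$. If more than $2d$ vertices
are not regular, then the pairs $\{a,l\}$ with $b_{la}\in\mathcal D$
contain a forest with $d+1$ edges. The differences $b_{la}$ along a
forest are independent variables, so this happens only on a thin set,
which we remove. We divide the regular vertices other than $0$ into two
disjoint sets $I$ and $L$, with
\begin{equation}\label{eq:sizes}
|I|=d+(m+1)^2+1,\qquad|L|\geq n-2d-|I|\,.
\end{equation}

\emph{Step 2.} We remove the $(b,t)$ for which there is a nonconstant
function $a\mapsto x_a$ on the vertices that is constant on $I$ and
satisfies
\begin{equation}\label{eq:harmonic}
\sum_{a\neq l}t_{al}\,\vartheta(b_{la})(x_l-x_a)=0
\qquad\text{for all }l\,.
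\end{equation}
To see that this set is thin, fix $b$, and let $F\neq\emptyset$ be the set
of vertices where $x$ differs from its value on $I$. Up to scaling and
adding a constant, $x$ depends on $|F|-1$ parameters. As a linear system
in $t$, \eqref{eq:harmonic} is given by the oriented incidence matrix of
the complete graph, with rescaled columns. The columns of the edges
between $I$ and $F$ are nonzero, and these edges form a connected graph.
So the rank is at least $|I|+|F|-1$, and the codimension in $t$ is at
least $|I|>d$.

\emph{Step 3.} We remove the $b$ for which there are a nonempty set
$L_0\subseteq L$ with $|L_0|\leq m+1$, nonzero vectors $v_l\in\CC^j$ and a
constant $\kappa$ such that
\begin{equation}\label{eq:relation}
\sum_{l\in L_0}\zeta_{v_l}(b_l-b_a)=\kappa
\qquad\text{for all }a\in I\,.
\end{equation}
By Lemma~\ref{lemma:poles}, this imposes a nontrivial condition on each
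$b_a$ with $a\in I$. The $v_l$ and $\kappa$ depend on at most
$(m+1)j=(m+1)^2$ parameters up to scale. By \eqref{eq:sizes}, this set
is thin too.

\emph{Step 4.} Take one of the remaining $(b,t)$, together with a
solution $(A,\alpha)$. If $A=0$, then \eqref{eq:edge} at a regular vertex
gives $\alpha=0$. Hence the rank $r$ of $A$ satisfies $1\leq r\leq m$.
Call $l\in L$ \emph{deficient} if the vectors $Ah_{la}$, for $a\in I$, do
not span the image of $A$. We claim that at most $m$ vertices are
deficient.

Let $l$ be deficient. As $A$ is symmetric, its image contains a vector
$x\neq 0$ with $h_{la}^tx=0$ for all $a\in I$. Write
$x=(v,x_1,\dots,x_n)$ with $v\in\CC^j$, and put $x_0=0$. The condition
becomes
\begin{equation}\label{eq:deficient}
x_a=x_l+\zeta_v(b_l-b_a)\qquad\text{for all }a\in I\,.
\end{equation}
If $v=0$, then $a\mapsto x_a$ is nonconstant, it is constant on $I$, and
it satisfies \eqref{eq:harmonic} because of \eqref{eq:vertex}. This was
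excluded in Step~2, so $v\neq 0$. If there were $m+1$ deficient vertices,
their vectors $x$ would be linearly dependent. Applying a nontrivial
linear relation among them to \eqref{eq:deficient}, we would obtain
\eqref{eq:relation}, which was excluded in Step~3. This proves the claim.

\emph{Step 5.} Let $L'\subseteq L$ be the set of vertices that are not
deficient. By \eqref{eq:sizes} and Step~4,
\begin{equation}\label{eq:Lprime}
|L'|\geq g-3d-(m+1)(m+3)\,.
\end{equation}
Fix $b$, $r$ and $L'$, and write $A=pp^t$ for a $g\times r$ matrix $p$ of
rank $r$. Let $p_l\in\CC^r$ be the row of $p$ with index $j+l$, and put
$w_{la}=p^th_{la}$. For each $l\in L'$, the vectors $w_{la}$ with $a\in I$
span $\CC^r$. Moreover, for $a\in I$ the function $f_{la}$ involves no row
$p_{l'}$ with $l'\in L'\setminus\{l\}$, and
\begin{equation}
\frac{\partial f_{la}}{\partial p_l}=2w_{la}\,.
\end{equation}
Thus the Jacobian matrix of \eqref{eq:edge} has rank at least $r|L'|$.
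The pairs $(p,\alpha)$ under consideration therefore depend on at most
$rg-r|L'|$ parameters, up to the scaling
$(p,\alpha)\mapsto(sp,s^2\alpha)$.

For each such pair, \eqref{eq:vertex} reads $\sum_at_{al}w_{la}=0$. A
variable $t_{al}$ with $a\in I$ and $l\in L'$ occurs in only one of the
vector equations indexed by $L'$. So this linear system in $t$ also has
rank at least $r|L'|$, and it is unchanged by the scaling. The possible
$t$ thus have codimension at least $r(2|L'|-g)$. Finally,
\begin{equation}
7d+2(m+1)(m+3)=\tfrac12(m+1)(11m+12)<6(m+1)^2\leq g\,,
\end{equation}
and together with \eqref{eq:Lprime} this gives $2|L'|-g>d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
Let $\mathcal N\subseteq\Omega$ be the set of points at which some
$(A,\alpha)\neq(0,0)$ with $\rk A\leq m$ annihilates all the functions
$\eps^{-1}\partial\varphi_{A,\alpha}/\partial t_{al}$ and the last $n$
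rows of $\eps^{-1}HA$. These equations are holomorphic on $\Omega$, so
$\mathcal N$ is a closed analytic subset. It contains the preimage of
$\mathcal N_m$. By Lemma~\ref{lemma:count}, the fibers of the projection
$\mathcal N\to\HH_j\times\CC$ over the points $(\sigma,0)$ have
codimension larger than $d$ in the space of all $(b,t)$.

Suppose that $\mathcal N_m/\Gamma$ has a component $Z$ of codimension at
most $d$. Since $2d<g-1$, this component is algebraic and
Proposition~\ref{prop:meet} applies to it. Take $\tau''=\rho_kP$ with
$\operatorname{Im}\rho_k\to\infty$. We obtain points
$(\sigma_k,0,1,\eps_k)\in\mathcal N$, with $\sigma_k$ in a compact set and
$\eps_k\to 0$, at which the fiber has codimension at most $d$. A
subsequence converges to a point of $\mathcal N\cap\Omega_0$. This
contradicts the upper semicontinuity of the fiber dimension.
\end{proof}

\section{Irreducibility of the strata}

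\subsection{The stratum of corank one}

Here we use Section~\ref{section:expansion} with $j=3$ and
$n=g-3\geq 3$. We need the classical description of the divisor
$\mathcal S=\{\sigma\in\HH_3\mid\theta(\sigma)=0\}$. Its indecomposable
points are hyperelliptic Jacobians, and there $\rk Q=3$. They are dense,
since products have codimension two in $\HH_3$. At a decomposable point,
exactly two of the indecomposable factors have an odd theta function, and
$\rk Q=2$. In particular $\mathcal S$ is smooth. The hyperelliptic locus
is irreducible, and each of its members has a single vanishing theta
null. Hence $\Gamma_3^+$ permutes the components of $\mathcal S$
transitively.

By \eqref{eq:hessian}, the function $\Delta=\eps^{-n}\det H$ is
holomorphic on $\Omega$, and on $\Omega_0$ it equals $2^n\det Q\det M$.
Put
\begin{equation}
\mathcal W=\{\theta=\Delta=0\}\subseteq\Omega\,.
\end{equation}
Away from $\Omega_0$, this is the preimage of $\Sigma^1$. We have
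$\mathcal W\cap\Omega_0=\mathcal W_Q\cup\mathcal W_M$, where
\begin{equation}
\mathcal W_Q=\{\sigma\in\mathcal S,\ \det Q=0\},\qquad
\mathcal W_M=\{\sigma\in\mathcal S,\ \det M=0\}\,.
\end{equation}
Both sets have pure codimension two in $\Omega_0$. So, after shrinking
$\Omega$, the set $\mathcal W$ has pure codimension two in $\Omega$, and
none of its components lies in $\Omega_0$.

\begin{lemma}\label{lemma:WM}
The part of $\mathcal W_M$ lying over a connected component of
$\mathcal S$ is irreducible.
\end{lemma}

\begin{proof}
Over the connected open set of $(\sigma,b)$ where no $\vartheta(b_{la})$
vanishes, we can replace $t$ by the weights
$u_{al}=t_{al}\vartheta(b_{la})$. These are linear coordinates on the
space of symmetric matrices $M$. The symmetric determinant is
irreducible, so this part of $\mathcal W_M$ is irreducible. Any other
component would be a component of a divisor $\{\vartheta(b_{la})=0\}$. At
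a general point of such a divisor only one weight vanishes. The complete
graph with one edge removed is connected, so $\det M\neq 0$ there for
general $t$, by the matrix-tree theorem.
\end{proof}

\begin{lemma}\label{lemma:link}
For every $\sigma\in\mathcal S$ with $\det Q=0$, there is a point of
$\mathcal W_Q\cap\mathcal W_M$ over $\sigma$ at which $\mathcal W$ is
smooth.
\end{lemma}

\begin{proof}
Let $v$ span the kernel of $Q$. By Lemma~\ref{lemma:poles}, we can choose
$b$ such that no $\vartheta(b_{la})$ vanishes and
\begin{equation}\label{eq:triangle}
\zeta_v(b_{10})+\zeta_v(b_{21})+\zeta_v(b_{02})\neq 0\,.
\end{equation}
Choose $y\in\CC^n$ such that $y_0=0,y_1,\dots,y_n$ are distinct. The
formula $\psi_{la}=u_{al}(y_l-y_a)$ identifies the linear space of
symmetric matrices $M$ with $My=0$ with the space of $1$-cycles $\psi$ of
the complete graph. In these terms,
\begin{equation}
v^tNy=\sum_{a<l}\psi_{la}\,\zeta_v(b_{la})\,,
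\end{equation}
and by \eqref{eq:triangle} this linear form does not vanish on the
triangle $012$. A general cycle therefore gives a point $t$ of the torus
at which $\ker M=\CC y$ and $v^tNy\neq 0$.

Now $\Delta$ is the determinant of the matrix
\begin{equation}
B=\begin{pmatrix}Q+O(\eps)&2\eps N+O(\eps^2)\\
2N^t+O(\eps)&2M+O(\eps)\end{pmatrix}.
\end{equation}
Since $v^tNy\neq 0$, at $(\sigma,b,t,0)$ this matrix has corank one. Its
right kernel is spanned by $(0,y)$ and its left kernel by $(v,0)$. Hence
$d\Delta$ is a nonzero multiple of $(v^tNy)\,d\eps$ at this point. On the
other hand, $d\theta$ is nonzero in the directions of $\sigma$, because
$Q\neq 0$. So $d\theta$ and $d\Delta$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The cases $g=3,4,5$ were recalled in Section~\ref{section:intro}, so let
$g\geq 6$. Let $Z$ be a component of $\Sigma^1/\Gamma_g^+$, and let
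$Z^\flat\subseteq\Omega$ be the closure of its preimage in
$\Omega\setminus\Omega_0$. This is a union of components of $\mathcal W$.
Apply Proposition~\ref{prop:meet} with $m=2$ to a component of the
preimage of $Z$ in $X$, and let $\tau''=\rho P$ with
$\operatorname{Im}\rho\to\infty$. We find that $Z^\flat$ meets
$\Omega_0$. For dimension reasons, $Z^\flat\cap\Omega_0$ is then a
nonempty union of components of $\mathcal W_Q\cup\mathcal W_M$.

We claim that $Z^\flat$ contains $\mathcal W_M$. The conditions defining
$\mathcal W_Q$ involve only $\sigma$. So if $Z^\flat$ contains a component
of $\mathcal W_Q$, it contains a point given by Lemma~\ref{lemma:link},
and it coincides with $\mathcal W$ near that point. In all cases,
therefore, $Z^\flat$ contains a component of $\mathcal W_M$. The group
$\Gamma_3^+\subseteq\Gamma_g^+$ acts on the coordinates
\eqref{eq:chart} near $\Omega_0$, leaving $\eps$ fixed, and it preserves
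$Z^\flat\cap\Omega_0$. By Lemma~\ref{lemma:WM}, exactly one component of
$\mathcal W\cap\Omega_0$ dominates each component of $\mathcal S$, and
these are the components of $\mathcal W_M$. Hence $\Gamma_3^+$ permutes
them transitively, and the claim follows.

If $Z_1,Z_2$ are two components, then $Z_1^\flat$ and $Z_2^\flat$ both pass
through any point given by Lemma~\ref{lemma:link}. As $\mathcal W$ is
smooth there, we conclude that $Z_1=Z_2$.
\end{proof}

\subsection{Conclusion}

It remains to put together the results for arbitrary corank.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We show that $\Sigma^c/\Gamma\subseteq X$ is irreducible of codimension
$e(c)$ for every neat $\Gamma\subseteq\Gamma_g^+$ of finite index. The
statements for the other level covers and for $\A_g$ follow by taking
images. Put
\begin{equation}
m=\lfloor\sqrt2\,(c+2)\rfloor-1,\qquad d=\binom{m+1}{2}\,.
\end{equation}
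Then $g\geq 6(m+1)^2$, and in particular $2d<g-1$. We also have
$d\geq c^2+c+2=2e(c)$. For $c=1$ this holds because $m=3$, and for
$c\geq 2$ it follows from $m>\sqrt2\,c+4/5$.

Let $Z_1,Z_2$ be components of $\Sigma^c/\Gamma$, possibly equal. Their
classes are nonzero by Proposition~\ref{prop:meet}. The product of these
classes has degree at most $2d$, so it is nonzero by (F4). Hence
$Z_1\cap Z_2$ is nonempty, and a component $V$ of it has codimension at
most $d$. By Proposition~\ref{prop:transversal}, a general point of $V$
lifts to a point $\tau\notin\mathcal N_m$. We may assume that $V$ is
smooth at $\tau$, and that $H$ has constant rank on $V$ near $\tau$.

Let $K=\ker H(\tau)$. The symmetric matrices $A$ with $H(\tau)A=0$ form
the space $\Sym^2K$. Since the rank is constant along $V$, the derivative
of $H$ in a direction tangent to $V$ restricts to zero as a bilinear form
on $K$. We thus get a linear map to the conormal space of $V$,
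\begin{equation}\label{eq:conormal}
\Sym^2K\oplus\CC\longrightarrow N_\tau^*V,\qquad
(A,\alpha)\longmapsto(d\varphi_{A,\alpha})_\tau\,.
\end{equation}
As $\tau\notin\mathcal N_m$, this map is injective on
$\Sym^2K'\oplus\CC$ for every subspace $K'\subseteq K$ of dimension at
most $m$. For $\dim K'=m$ this would give $d+1\leq\codim V\leq d$.
Therefore $\dim K<m$, and \eqref{eq:conormal} is injective.

Choose a complement of $K$ in $\CC^g$. Near $\tau$, the corresponding
block of $H$ is invertible, and we let $H_K$ be its Schur complement. This
is a symmetric form on $K$ with the same corank as $H$. It vanishes at
$\tau$, and its differential there is the restriction of $dH$ to $K$. The
injectivity of \eqref{eq:conormal} says that $(\theta,H_K)$ is a
submersion at $\tau$. So the germ of $\Sigma^c$ at $\tau$ is the product of
a smooth germ with the germ at the origin of the cone of symmetric forms
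on $K$ of corank at least $c$. This cone is irreducible of codimension
$\binom{c+1}{2}$, and an irreducible cone is analytically irreducible at
its vertex. It follows that $Z_1=Z_2$, and that this component has
codimension $e(c)$.
\end{proof}

\begin{example}\label{ex:reducible}
Let $c\geq 4$ and $3c\leq g\leq\binom{c+1}{2}+2$. We show that the stratum
$\Sigma^c/\Gamma_g^+\subseteq\A_g^+$ is reducible.

Use Section~\ref{section:expansion} with $n=c$ and $j=g-c\geq 2c$. By
\cite{Debarre,GS07}, there is a $\sigma\in\HH_j$ with $\vartheta(0)=0$ and
$Q$ invertible. Near such a $\sigma$, the stratum is defined by the
vanishing of $\theta$ and of the Schur complement of the upper left block
of \eqref{eq:hessian}. Divided by $2\eps$, this complement is $M+O(\eps)$.
At $\eps=0$ the equations become
\begin{equation}
\vartheta(0)=0,\qquad\vartheta(b_{la})=0\quad\text{for }0\leq a<l\leq c\,.
\end{equation}
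Put $b=s\beta$ and divide the second group of equations by $s^2$. At
$s=0$ they are equivalent to $\beta^tQ\beta=0$. Since $j\geq 2c$, there is
a solution $\beta$ of rank $c$, and the differentials of the equations are
independent there. The implicit function theorem, applied first in $s$ and
then in $\eps$, gives a point of $\Sigma^c$ where $\rk H=j>2$ and where
$\Sigma^c$ is smooth of codimension $e(c)\geq g-1$.

The stratum also contains the products of an elliptic curve and a ppav of
dimension $g-1$, with odd characteristics on both factors. These form a
closed set of codimension $g-1$ on which $\rk H\leq 2$. The component just
constructed is different from this set and does not have larger
dimension, so it is not the whole stratum.
\end{example}

\end{document}
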